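\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{newdef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bM}{{\bf M}}
\newcommand{\V}{\mathcal V}
\newcommand{\Vb}{\overline{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\re}{Re}

\title{Quadratic band degeneracies of $\frac\pi2$-rotationally invariant\\ Schr\"odinger operators: all bands and all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
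Let $H^\eps=-\Delta+\eps V$, where $V$ is real, smooth, $\Z^2$-periodic and invariant under rotation by $\pi/2$. Keller, Marzuola, Osting and Weinstein showed that, for generic $V$ and for $\eps$ outside a discrete set, one pair of dispersion surfaces touches quadratically over the vertex $\bM$ of the Brillouin zone. We remove the exceptional couplings and treat all bands at once.
\begin{enumerate}
\item For almost every $V$ and for \emph{every} real $\eps\ne0$, each of the infinitely many multiple eigenvalues at $\bM$, with at most one exception, is a nondegenerate quadratic touching of exactly two surfaces. In typical $p$-parameter families there are at most $p$ exceptions.
\item One exception does occur, at some coupling, for an open set of potentials. Moreover, ``almost every'' cannot be replaced by the Fourier condition $V_{1,1}\ne\pm V_{0,1}$.
\item For almost every $V$, each band degeneracy of $-\Delta+V$ is either such a quadratic point, over the center or a vertex of the zone, or a Dirac point.
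\item For every $V$, the lowest eigenvalue at $\bM$ with rotation eigenvalue $i$ is simple in its symmetry class.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

Symmetries of a periodic medium force some of its dispersion surfaces to meet, and the shape of the contact governs the motion of wave-packets. Honeycomb symmetry produces conical contacts \cite{FW}. The symmetry of the square produces quadratic ones, as was shown by Keller, Marzuola, Osting and Weinstein \cite{KMOW}. In both works a degeneracy is found at weak coupling and then continued analytically in the coupling constant. This method follows a single eigenvalue, and it leaves an unknown discrete set of couplings at which nothing is asserted. Here we study what happens at those couplings and in the other bands.

\subsection{Floquet--Bloch theory and the result of \cite{KMOW}}

Call $V\in C^\infty(\R^2)$ \emph{admissible} if it is real, $\Z^2$-periodic and invariant under the rotation $R$ by $\pi/2$. Such a potential is even. Its Fourier coefficients are denoted $V_{m_1,m_2}$. For $k\in\R^2$, let $L^2_k$ be the space of $f\in L^2_{\rm loc}$ with $f(x+v)=e^{ik\cdot v}f(x)$ for $v\in\Z^2$. Its inner product is $\langle f,g\rangle=\int_\Omega\bar fg$, where $\Omega=[0,1]^2$. On this space $H_V=-\Delta+V$ has eigenvalues $\mu_1(k)\le\mu_2(k)\le\cdots$, whose graphs are the dispersion surfaces.

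Modulo $2\pi\Z^2$, the quasi-momenta fixed by $R$ are ${\bf\Gamma}=(0,0)$ and $\bM=(\pi,\pi)$. The rotation splits $L^2_\bM$ into its eigenspaces $L^2_{\bM,\sigma}$, $\sigma=\pm1,\pm i$. Complex conjugation exchanges $L^2_{\bM,i}$ and $L^2_{\bM,-i}$, so each of the infinitely many $L^2_{\bM,i}$ eigenvalues is a band degeneracy. Theorem 4.1 of \cite{KMOW} concerns eigenvalues $\mu$ with the following properties.
\begin{itemize}
\item[] (H1), (H2): $\mu$ is a simple eigenvalue in $L^2_{\bM,i}$ and in $L^2_{\bM,-i}$.
\item[] (H3): $\mu$ is not an eigenvalue in $L^2_{\bM,1}$ or in $L^2_{\bM,-1}$.
\end{itemize}
The two surfaces through $(\bM,\mu)$ then satisfy, for some $\alpha\in\R$ and $\beta,\gamma\in\mathbb C$,
\begin{equation}\label{old-nf}
\mu_\pm(\bM+\kappa)=\mu+(1-\alpha)|\kappa|^2\pm\big|\gamma(\kappa_1^2-\kappa_2^2)+2\beta\kappa_1\kappa_2\big|+o(|\kappa|^2).
\end{equation}
If $V_{1,1}\ne\pm V_{0,1}$, then $H^\eps=H_{\eps V}$ has such an eigenvalue for small $\eps\ne0$ \cite[Theorem 5.3]{KMOW}. If also $V_{1,1}V_{0,1}\ne0$, there is one with $\alpha\beta\gamma\ne0$ for all $\eps$ outside a discrete set \cite[Theorem 6.1]{KMOW}.

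\begin{question}\label{quest}
Does $H^\eps$ have such a degeneracy for every $\eps\neq0$? How many of its degeneracies at $\bM$ can fail to be of this kind?
\end{question}

\subsection{Summary of results}

We call $\mu$ a \emph{nondegenerate quadratic point} if (H1)--(H3) hold and $\alpha\operatorname{Im}(\bar\gamma\beta)\ne0$. This implies $\alpha\beta\gamma\ne0$. It also implies $\mu_+-\mu_-\ge c|\kappa|^2$ for small $\kappa$, so the contact is isolated. ``Almost every'' means outside a thin set (Definition \ref{def:thin}). Thin sets are negligible both in category and in measure.

\begin{enumerate}
\item \emph{Theorem \ref{thm:main}:} For almost every admissible $V$ and every $\eps\ne0$, all but at most one of the multiple $L^2_\bM$ eigenvalues of $H^\eps$ are nondegenerate quadratic points. The same holds within the class of reflection invariant potentials.
\item \emph{Theorem \ref{thm:codim}:} The potentials with at least $d$ exceptional eigenvalues form a set of codimension at least $d$. Those with infinitely many therefore form a set of infinite codimension.
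\item \emph{Theorem \ref{thm:zone}:} For almost every admissible $V$, the only band degeneracies of $H_V$ are nondegenerate quadratic points over ${\bf\Gamma}$ and $\bM$, and Dirac points.
\item \emph{Theorem \ref{thm:ground}:} The lowest $L^2_{\bM,i}$ eigenvalue satisfies (H1) and (H2) for every admissible potential. This identifies, at all couplings, the eigenvalue that is continued in \cite{KMOW}.
\item \emph{Theorem \ref{thm:sharp}:} There is an admissible $V_*$ with $V_{1,1}\ne\pm V_{0,1}$ such that no eigenvalue of $H_{V_*}$ satisfies (H1)--(H3). For every $V$ near $V_*$, an exceptional eigenvalue occurs at some $\eps\ne0$.
\end{enumerate}

Items 1 and 5 answer Question \ref{quest}. The exceptional set of potentials in item 1 is not explicit, unlike the hyperplanes excluded in \cite{KMOW}. We also do not decide whether every admissible $V$ with period lattice exactly $\Z^2$ has an eigenvalue satisfying (H1)--(H3) for some $\eps$.

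\subsection{Relation to earlier work}

Chaban and Weinstein \cite{CW} showed that, under nondegeneracy assumptions, quadratic points split into Dirac points when the lattice is deformed. Drouot and Lyman \cite{DL} put the continuation method in a general form, again with a discrete exceptional set of couplings. Colin de Verdi\`ere \cite{CdV} studied the generic singularities of finitely many bands for small potentials. Tao and Yang \cite{TY} proved that gap edges are generically simple and nondegenerate, for potentials with no imposed point symmetry.

The closest result is that of Morozov and Shelukhin \cite{MS}. They prove that for a residual set of potentials on a closed manifold, invariant under a finite group of isometries, all eigenspaces are irreducible. Applied on $\R^2/2\Z^2$, this gives (H1)--(H3) for all $L^2_{\bM,i}$ eigenvalues at a fixed coupling, and hence by analyticity outside a countable set of couplings. That part of Theorem \ref{thm:main} is thus known in the sense of category. Their theorem does not address the remaining couplings or the coefficients in \eqref{old-nf}.

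Our proof shows that linear relations among products of solutions hold only in infinite codimension. This strategy is due to Wendl \cite{We}; see also \cite{DW}, and \cite{GK,MS} for eigenvalue problems. Rapidly oscillating perturbations were used in generic spectral theory by Henry \cite{He}. The new point is Lemma \ref{lem:rank}, which allows several energies and Jordan blocks at once. It therefore applies to $k$-derivatives of Bloch functions, which represent the gradients of $\alpha,\beta,\gamma$ with respect to $V$. Theorem \ref{thm:ground} adapts the nodal arguments of \cite{Ch,HHOO}.

\subsection{Outline and notation}

Sections \ref{sec:thin} and \ref{sec:eff} set up the notion of genericity and the local description of the bands. Section \ref{sec:main} states and proves the main theorems. Sections \ref{sec:zone}, \ref{sec:ground} and \ref{sec:sharp} treat items 3, 4 and 5.

A dot denotes the derivative with respect to $V$ in a direction $W$. For rows of functions $\Phi$ and $\Psi$, we write $\langle\Phi,\Psi\rangle$ for the matrix $(\langle\Phi_a,\Psi_b\rangle)$, and $\Phi^*$ for the conjugate transpose. We set
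\[
\tau_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\tau_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\tau_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

\section{Admissible Potentials and Thin Sets}\label{sec:thin}

Let $G$ be either the group $C_4$ generated by $R$, or the group $D_4$ generated by $R$ and the reflection $\tau_2$. Let $\V$ be the space of $G$-invariant admissible potentials, and let $\Vb$ be its closure in the supremum norm. Then $\Vb$ is a separable Banach space in which the trigonometric polynomials of $\V$ are dense. Topological terms refer to this norm unless stated otherwise.

\begin{newdef}\label{def:thin}
A subset of $\V$ is \emph{thin} if it is covered by countably many closed sets $\mathcal N\subset\V$ of the following kind. There is a finite-dimensional space $Y\subset\V$ of trigonometric polynomials, depending on $\mathcal N$, such that $\mathcal N$ meets every translate of $Y$ in a Lebesgue null set.
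\end{newdef}

A thin set is meager in the $C^\infty$ topology. By Fubini's theorem, it has probability zero for any random element of $\V$ whose Fourier coefficients, one for each $G$-orbit, are independent and have densities.

\begin{newdef}
A set $S\subset\R^p\times\V$, where $p\ge0$, has \emph{codimension at least $d$} if it is covered by countably many sets
\begin{equation}\label{Zset}
\{(s,V)\in\mathcal O:\ F(s,V)=0,\ D_VF(s,V)\text{ is onto}\},
\end{equation}
with $\mathcal O\subset\R^p\times\Vb$ open and $F\in C^1(\mathcal O;\R^d)$.
\end{newdef}

By separability, it suffices to check this property near each point of $S$.

\begin{lemma}\label{lem:thin}
If $S\subset\R^p\times\V$ has codimension at least $d>p$, then its projection to $\V$ is thin.
\end{lemma}

\begin{proof}
Fix a point of \eqref{Zset}. Choose a $d$-dimensional space $Y$ of trigonometric polynomials and a closed neighborhood $B_1\times B_2\subset\mathcal O$ of the point, with $B_1$ compact, on which $D_VF|_Y$ is invertible. The set
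\[
\mathcal N=\{V\in B_2\cap\V:\ F(s,V)=0\text{ for some }s\in B_1\}
\]
is closed in $\V$. By the implicit function theorem, its intersection with a translate of $Y$ is covered by countably many $C^1$ images of open subsets of $\R^p$. These are null, since $p<d$. Countably many such neighborhoods cover \eqref{Zset}.
\end{proof}

\section{The Effective Matrix and the Defect of an Eigenvalue}\label{sec:eff}

\subsection{The effective matrix}

Let $\mu$ be an $L^2_{k_0}$ eigenvalue of $H_{V_0}$ of multiplicity $m$, and let $\Phi^0$ be a row of $m$ orthonormal eigenfunctions. For $(k,V)$ near $(k_0,V_0)$, let $P$ be the spectral projection of $H_V$ in $L^2_k$ for its $m$ eigenvalues near $\mu$. Define
\begin{equation}\label{frame}
\Psi=P\big[e^{i(k-k_0)\cdot x}\Phi^0\big],\qquad
\Phi=\Psi\langle\Psi,\Psi\rangle^{-1/2},\qquad
h=\langle\Phi,H_V\Phi\rangle .
\end{equation}
Then $\Phi$ is orthonormal and
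\begin{equation}\label{HPhi}
H_V\Phi=\Phi h .
\end{equation}
The eigenvalues of $h$ are thus the $m$ eigenvalues near $\mu$. By the contour integral formula for $P$, both $h$ and $e^{-ik\cdot x}\Phi\in H^2(\R^2/\Z^2)^m$ are real-analytic in $(k,V)\in\R^2\times\Vb$; see \cite[Chapter VII]{Ka}. Differentiating $h$ and using \eqref{HPhi} gives
\begin{equation}\label{hdot}
\dot h=\langle\Phi,W\Phi\rangle+[h,A],\qquad A=\langle\Phi,\dot\Phi\rangle=-A^*.
\end{equation}

\subsection{The normal form at $\bM$}

Let $k_0=\bM$, and regard $\Phi$ and $h$ as functions of $\kappa=k-\bM$. The eigenspace is spanned by its real elements. These form a real orthogonal representation $\mathcal E_\mu$ of $G$. Take $\Phi^0$ real and write $\Phi^0(g^{-1}x)=\Phi^0(x)\Theta(g)$. The construction \eqref{frame} respects the symmetries, so for $g\in G$,
\begin{equation}\label{sym}
\begin{aligned}
\Phi(g^{-1}x;\kappa)&=\Phi(x;g\kappa)\Theta(g),&\qquad \overline{\Phi(x;\kappa)}&=\Phi(x;-\kappa),\\
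h(\kappa)&=\Theta(g)^Th(g\kappa)\Theta(g),& \overline{h(\kappa)}&=h(-\kappa).
\end{aligned}
\end{equation}

Every real irreducible representation of $G$ is either one-dimensional or equivalent to the standard one on $\R^2$. We call $\mu$ a \emph{doublet} if $\mathcal E_\mu$ is the standard representation. This is equivalent to (H1)--(H3). For a doublet we choose $\Phi^0$ so that $\Theta(g)=g$.

\begin{prop}\label{prop:nf}
Let $\mu$ be a doublet of $H_{V_0}$. For $V$ near $V_0$,
\begin{equation}\label{nf}
h(\kappa)=\big(\mu+(1-\alpha)|\kappa|^2\big)\tau_0+\sum_{j,l=1}^2T_{jl}\,(\kappa^T\tau_l\kappa)\,\tau_j+O(|\kappa|^4),
\end{equation}
where $\mu$, $\alpha$ and the $2\times2$ matrix $T$ are real and analytic in $V$. If $G=D_4$, then $T$ is diagonal.
\end{prop}

\begin{proof}
By \eqref{sym} with $g=-I$, the matrix $h$ is even in $\kappa$. Hence it is real, and $h=\sum_{j=0}^2h_j\tau_j$ with $h_j$ real and even. For $j=1,2$ we have $R^T\tau_jR=-\tau_j$. Thus $h_0$ is invariant under $R$, while $h_1$ and $h_2$ change sign. Taylor expansion gives \eqref{nf}. Taking $g=\tau_2$ gives $T_{12}=T_{21}=0$.
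\end{proof}

Taking eigenvalues, we recover \eqref{old-nf} with remainder $O(|\kappa|^4)$. Comparison shows that $|T(a,b)^T|=|\gamma a+\beta b|$ for real $a,b$, so $|\det T|=|\operatorname{Im}(\bar\gamma\beta)|$. A doublet is therefore a nondegenerate quadratic point exactly when $\alpha\det T\neq0$.

\begin{remark}
Theorem 4.1 of \cite{KMOW} states a finer remainder, which would exclude a quartic term in $\mu_++\mu_-$. We do not use it, and such a term can occur. For $V=2c(\cos2\pi x_1+\cos2\pi x_2)$ with $c\ne0$ small, the lowest doublet has $\mu_++\mu_-=\psi(\kappa_1)+\psi(\kappa_2)$. Second-order perturbation theory gives $\psi(t)=2\pi^2+2t^2-c^2/(4\pi^2-t^2)+O(c^3)$, analytically in $t$.
\end{remark}

\begin{newdef}
The \emph{defect} of an $L^2_\bM$ eigenvalue $\mu$ is defined as follows.
\begin{itemize}
\item If $\mathcal E_\mu$ is reducible, it is the dimension of the space of traceless symmetric operators on $\mathcal E_\mu$ that commute with $G$. This is at least $1$.
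\item If $\mu$ is a doublet with $\alpha\det T=0$, it is $1$.
\item Otherwise $\mu$ is simple or is a nondegenerate quadratic point, and the defect is $0$.
\end{itemize}
Let $\Def(V)\in\{0,1,\dots,\infty\}$ be the sum of the defects of the distinct $L^2_\bM$ eigenvalues of $H_V$.
\end{newdef}

\section{Quadratic Touching in All Bands and at All Couplings}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G=C_4$ or $D_4$. For every $V\in\V$ outside a thin set, the following hold.
\begin{enumerate}
\item For every real $\eps\ne0$ we have $\Def(\eps V)\le1$. Thus every multiple $L^2_\bM$ eigenvalue of $H^\eps$, with at most one exception, is a nondegenerate quadratic point. The exceptional eigenvalue has multiplicity at most three.
\item For all but countably many $\eps$ there is no exception.
\end{enumerate}
In particular, for every $\eps\neq0$ there are infinitely many nondegenerate quadratic points, and one of the two lowest $L^2_{\bM,i}$ eigenvalues is among them.
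\end{thm}

We deduce this from a statement about arbitrary families.

\begin{thm}\label{thm:codim}
Let $G=C_4$ or $D_4$.
\begin{enumerate}
\item For every $d\ge1$, the set $\{V\in\V:\Def(V)\ge d\}$ has codimension at least $d$.
\item Let $\mathcal S\subset\R^p$ be open, and let $a:\mathcal S\to\R\setminus\{0\}$ and $U:\mathcal S\to\V$ be $C^1$. For every $V\in\V$ outside a thin set,
\[
\Def\big(a(s)V+U(s)\big)\le p\qquad\text{for all }s\in\mathcal S .
\]
\end{enumerate}
\end{thm}

Each unit of defect imposes one equation on $V$. The gradients of these equations are sums of products of solutions, and they may be linearly dependent. We first show that such a dependence imposes infinitely many further equations.

\subsection{Products of solutions vary with infinite rank}

\begin{newdef}
A \emph{kernel family} on an open subset of $\R^p\times\Vb$ is a family of functions
\[
K(x,y)=u(x)^Tc\,u(y),\qquad x,y\in\R^2,
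\]
with the following properties.
\begin{itemize}
\item $u\in H^2_{\rm loc}(\R^2;\R^N)$ solves $H_Vu=Lu$, where $L$ is a real matrix independent of $x$.
\item $c$ is a real symmetric matrix, and $u,L,c$ are $C^1$ functions of $(s,V)$.
\item $K(gx+v,gy+v)=K(x,y)$ for $g\in G$ and $v\in\Z^2$.
\end{itemize}
Its \emph{density} is $\rho(x)=K(x,x)$.
\end{newdef}

The density is a $C^1$ function of $(s,V)$ with values in $L^2(\Omega)$. It belongs to $\V$ when $V$ does. A linear combination of kernel families with $C^1$ coefficients is a kernel family, as one sees by concatenating the vectors $u$.

\begin{lemma}\label{lem:rank}
Suppose that $V\in\V$ and that $K\not\equiv0$ at $(s,V)$. Then the linear map $W\mapsto\dot\rho$, $W\in\V$, has infinite rank.
\end{lemma}

\begin{proof}
Suppose that the rank is finite. Extend the derivatives complex-linearly in $W$, and put $\mathcal L=H_V-L$. Then
\begin{equation}\label{udot}
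\mathcal L\dot u=\dot Lu-Wu,\qquad \dot\rho=u^T\dot c\,u+2u^Tc\,\dot u .
\end{equation}
By elliptic regularity, $u$, $\dot u$ and $\dot\rho$ are smooth. All norms on the finite-dimensional range are equivalent, so $\|\dot\rho\|_{C^r}\le C_r\|W\|_\infty$ for every $r$.

Choose an open disc $B$ whose closure has pairwise disjoint images under the maps $x\mapsto gx+v$. Differentiability in $V$ gives
\[
|\dot c|+|\dot L|+\|\dot u\|_{L^2(B)}\le C\|W\|_\infty .
\]

\emph{Step 1: oscillating perturbations.} Fix a unit vector $\xi\in\R^2$. For $t\ge1$, choose $W\in\V+i\V$ with $|W|\le1$ and $W=e^{it\xi\cdot x}$ on $B$. Define
\[
a_{-1}=0,\qquad a_0=u,\qquad a_m=2i\xi\cdot\nabla a_{m-1}-\mathcal La_{m-2}.
\]
Fix $n\ge0$ and set $w_t=e^{it\xi\cdot x}\sum_{m=0}^nt^{-2-m}a_m$. Since
\[
\mathcal L(e^{it\xi\cdot x}a)=e^{it\xi\cdot x}(t^2-2it\xi\cdot\nabla+\mathcal L)a,
\]
we have $\mathcal Lw_t=e^{it\xi\cdot x}(u+t^{-n-1}r_t)$, with $r_t$ bounded in $C^\infty(\overline B)$.

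By \eqref{udot}, $\mathcal L(\dot u+w_t)$ is therefore bounded in $H^{n+1}(B)$ as $t\to\infty$. Also $\dot u+w_t$ is bounded in $L^2(B)$. Interior elliptic estimates show that it is bounded in $H^{n+3}_{\rm loc}(B)$. Hence so is
\[
2e^{it\xi\cdot x}\sum_{m=0}^nt^{-2-m}\,u^Tc\,a_m=2u^Tc\,(\dot u+w_t)+u^T\dot c\,u-\dot\rho .
\]
If $m\le n$ were the first index with $u^Tc\,a_m\not\equiv0$ on $B$, the $H^{n+3}$ norm of the left side on a suitable smaller disc would grow like $t^{n+1-m}$. Since $n$ is arbitrary,
\begin{equation}\label{am}
u^Tc\,a_m=0\quad\text{on }B,\qquad\text{for all $m\ge0$ and all unit vectors }\xi .
\end{equation}

\emph{Step 2: vanishing to infinite order.} Let $Q$ be a scalar differential operator of order $r$ with smooth coefficients. It commutes with the constant matrix $L$, and $\mathcal Lu=0$. Thus $\mathcal LQu=[H_V,Q]u$, where $[H_V,Q]$ is scalar and of order at most $r+1$. By induction,
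\[
a_m=(2i\xi\cdot\nabla)^mu+Q_mu,
\]
with $Q_m$ a scalar operator of order less than $m$.

Suppose that $u^Tc\,\D^\omega u=0$ on $B$ for all multi-indices with $|\omega|<m$. Then \eqref{am} gives $u^Tc\,(\xi\cdot\nabla)^mu=0$ for every $\xi$. This is the same assertion for $|\omega|=m$. So for each $x\in B$, the function $\varphi=K(x,\cdot)$ vanishes to infinite order at $x$.

\emph{Step 3: unique continuation.} A smooth function on $\R^2$ that satisfies $|\Delta\psi|\le C|\psi|$ and vanishes to infinite order at a point is zero \cite{Ar}. Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $L$, with multiplicity. By the Cayley--Hamilton theorem, $\prod_{j=1}^N(H_V-\lambda_j)\varphi=0$.

The function $\psi=\prod_{j\ge2}(H_V-\lambda_j)\varphi$ solves $H_V\psi=\lambda_1\psi$ and vanishes to infinite order at $x$. Hence $\psi=0$. Removing the factors one at a time gives $\varphi=0$. Thus $K=0$ on $B\times\R^2$. The same argument in the first variable gives $K\equiv0$, a contradiction.
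\end{proof}

\subsection{A criterion for codimension}

\begin{prop}\label{prop:crit}
Let $S\subset\R^p\times\V$. Suppose that each point of $S$ has a neighborhood in $\R^p\times\Vb$ carrying real $C^1$ functions $f_1,\dots,f_d$ and kernel families $K_1,\dots,K_d$ such that, at the points of $S$ in this neighborhood,
\begin{itemize}
\item[(a)] $f_j=0$ for all $j$;
\item[(b)] $\dot f_j=\int_\Omega K_j(x,x)W(x)\,dx$ for all $j$ and $W$;
\item[(c)] $K_1,\dots,K_d$ are linearly independent as functions of $(x,y)$.
\end{itemize}
Then $S$ has codimension at least $d$.
\end{prop}

\begin{proof}
Work in one such neighborhood. Let $S_r$ be the part of $S$ where the densities $\rho_1,\dots,\rho_d\in\V$ span a space of dimension $r$. By (a) and (b), $S_d$ lies in the set \eqref{Zset} with $F=(f_1,\dots,f_d)$.

Let $z\in S_r$ with $r<d$. Renumber so that $\rho_1,\dots,\rho_r$ are independent at $z$, and hence near $z$. There, let $\sum_{j\le r}\theta_j\rho_j$ be the $L^2(\Omega)$ projection of $\rho_{r+1}$ onto their span. The $\theta_j$ are $C^1$, so
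\[
K=K_{r+1}-\sum_{j\le r}\theta_jK_j
\]
is a kernel family. Its density $\rho$ vanishes on $S_r$ near $z$, and $K\not\equiv0$ at $z$ by (c).

By Lemma \ref{lem:rank}, there is a bounded linear map $\ell:L^2(\Omega)\to\R^d$ such that $D_V(\ell\rho)$ is onto at $z$, and hence near $z$. So near $z$, the set $S_r$ lies in \eqref{Zset} with $F=\ell\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:codim}}\label{sec:pf}

A doublet of defect one is of exactly one of three types:
\[
\text{(i) }\alpha=0;\qquad\text{(ii) }\alpha\ne0,\ T=0;\qquad\text{(iii) }\alpha\ne0,\ \operatorname{rank}T=1 .
\]
If $\Def(V)\ge d$, choose finitely many eigenvalues of positive defect whose defects add up to some $d'\ge d$. For each of them, record the indices $b$ with $\mu_b(\bM)=\mu$, the isomorphism class of $\mathcal E_\mu$, and, for a doublet, its type. There are countably many possible records. So for part 1 it suffices to show that the set $S$ of potentials with a given record has codimension at least $d'$.

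Fix $V_0\in S$ and form $\Phi$ and $h$ for each recorded eigenvalue. The $\mu_b(\bM)$ are continuous in $V$. Hence, for $V\in S$ near $V_0$, each matrix $h(0)$ is scalar. We now verify the hypotheses of Proposition \ref{prop:crit}.

All kernels below are symmetric bilinear expressions in the real and imaginary parts of the functions $\D_\kappa^\omega\Phi_a(\cdot\,;0)$, $|\omega|\le2$. By \eqref{HPhi} and the Leibniz rule, the vector $u$ of these real functions solves a system $H_Vu=Lu$, with $u$ and $L$ analytic in $V$. The kernels are invariant under $(x,y)\mapsto(x+v,y+v)$, because the Floquet multipliers cancel.

\medskip\noindent\emph{Reducible eigenspaces.}
Let $c$ run over a basis of the traceless real symmetric matrices commuting with $\Theta(G)$. Put
\[
f_c=\tr\big(c\,h(0)\big),\qquad K_c(x,y)=\Phi(y;0)\,c\,\Phi(x;0)^T .
\]
The $K_c$ are $G$-invariant by \eqref{sym}. On $S$ the matrix $h(0)$ is scalar, so (a) holds, and (b) follows from \eqref{hdot}. The $K_c$ are linearly independent, since the products $\Phi_a(x;0)\Phi_b(y;0)$ are.

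\medskip\noindent\emph{Doublets.}
Let $\mathcal D_l=\frac18\sum_{r,s}(\tau_l)_{rs}\D_{\kappa_r}\D_{\kappa_s}$, evaluated at $\kappa=0$. By \eqref{nf},
\[
1-\alpha=\tr(\tau_0\mathcal D_0h),\qquad T_{jl}=\tr(\tau_j\mathcal D_lh)\quad(j,l=1,2).
\]
Define
\[
K_{jl}(x,y)=\re\,\mathcal D_l\big[\Phi(y;\kappa)\,\tau_j\,\Phi(x;\kappa)^*\big].
\]
By \eqref{sym}, $K_{00}$, $K_{11}$ and $K_{22}$ are $G$-invariant. So are $K_{12}$ and $K_{21}$ if $G=C_4$. According to the type, we take
\begin{align*}
\text{(i)}\quad&f=-\alpha,&&K=K_{00};\\
\text{(ii)}\quad&f=T_{11},&&K=K_{11};\\
\text{(iii)}\quad&f=\det T,&&K=T_{22}K_{11}+T_{11}K_{22}-T_{21}K_{12}-T_{12}K_{21}.
\end{align*}
If $G=D_4$, the last two terms in (iii) vanish identically. Thus $K$ is a kernel family in every case, and (a) holds.

Since $h(0)$ is scalar and $\nabla_\kappa h(0)=0$, equation \eqref{hdot} gives
\[
\mathcal D_l\dot h=\mathcal D_l\langle\Phi,W\Phi\rangle+[\mathcal D_lh,A(0)] .
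\]
The matrix $A(0)$ is real and antisymmetric, so the commutator is an infinitesimal conjugation by a rotation. Such a conjugation fixes $\alpha$ and multiplies $T$ on the left by a rotation. It therefore contributes nothing to the derivatives of $\alpha$ and $\det T$, and nothing to that of $T_{11}$ where $T=0$. This proves (b).

To see that $K\not\equiv0$, translate one variable by $v\in2\Z^2$. We have $\Phi(y+v;\kappa)=e^{i\kappa\cdot v}\Phi(y;\kappa)$. Hence $K_{jl}(x,y+v)$ is a polynomial in $v$ of degree at most two, with quadratic part
\[
-\tfrac18\,(v^T\tau_lv)\ \Phi(y;0)\,\tau_j\,\Phi(x;0)^T .
\]
These functions of $(v,x,y)$ are linearly independent for distinct pairs $(j,l)$. So the $K_{jl}$ are linearly independent. At points of $S$, the kernel $K$ is a nontrivial combination of them.

\medskip\noindent\emph{Different eigenvalues.}
Let $V\in S$. Each kernel attached to an eigenvalue $\mu$ is annihilated by $(H_V-\mu)^2$ acting in $y$. For doublets this follows by differentiating \eqref{HPhi} twice and using $\nabla_\kappa h(0)=0$. Generalized eigenspaces of $H_V$ in $C^\infty(\R^2)$ that belong to distinct eigenvalues are linearly independent. A linear relation among all $d'$ kernels therefore splits into one relation for each eigenvalue, and we have seen that these are trivial. This proves (c), and with it part 1.

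\medskip
For part 2, consider the map $(s,V)\mapsto a(s)V+U(s)$. Its derivative in $V$ is invertible. Composing with it the functions $F$ given by part 1, we see that
\[
\{(s,V)\in\mathcal S\times\V:\ \Def(a(s)V+U(s))\ge p+1\}
\]
has codimension at least $p+1$. Lemma \ref{lem:thin} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Apply part 2 of Theorem \ref{thm:codim} with $\mathcal S=\R\setminus\{0\}$, $a(\eps)=\eps$ and $U=0$. Outside a thin set, this gives $\Def(\eps V)\le1$ for all $\eps\ne0$. A reducible eigenspace of defect one is the sum of two inequivalent irreducible representations, so its dimension is at most three. This proves part 1.

Next apply the same theorem with $p=0$, once for each rational $\eps\ne0$. After removing another thin set, we have $\Def(\eps V)=0$ for all such $\eps$.

By Rellich's theorem \cite[Theorem VII.3.9]{Ka}, the $L^2_\bM$ spectrum of $H^\eps$ is given by countably many distinct real-analytic functions $\lambda_n(\eps)$ on $\R$, with analytic projections $P_n(\eps)$. Since $|\lambda_n'|\le\|V\|_\infty$, each $\lambda_n$ meets the others only on a discrete set. The $P_n$ commute with $G$. By continuity, the class of the representation on the range of $P_n(\eps)$ does not depend on $\eps$. It is irreducible because $\Def(V)=0$.

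Hence, on each interval between its crossings, $\lambda_n$ is simple or is a doublet. In the second case $(\alpha\det T)^2$ is analytic on the interval and nonzero at the nonzero rationals. It thus has at most countably many zeros. This proves part 2. \qed

\section{The Rest of the Brillouin Zone}\label{sec:zone}

Sections \ref{sec:eff} and \ref{sec:main} use only that $G$ fixes $\bM$ modulo $2\pi\Z^2$. Their definitions and results therefore apply to ${\bf\Gamma}$ as well. We call a double $L^2_k$ eigenvalue $\mu$ a \emph{Dirac point} if
\[
\mu_\pm(k+\kappa)=\mu+b\cdot\kappa\pm|J\kappa|+O(|\kappa|^2)
\]
for some $b\in\R^2$ and some invertible real $2\times2$ matrix $J$.

\begin{thm}\label{thm:zone}
Let $G=C_4$. For every admissible $V$ outside a thin set, each multiple $L^2_k$ eigenvalue of $H_V$ is double. It is a nondegenerate quadratic point if $k\equiv{\bf\Gamma}$ or $\bM$. Otherwise $2k\notin2\pi\Z^2$, and it is a Dirac point.
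\end{thm}

\begin{proof}
Theorem \ref{thm:codim} with $p=0$ covers ${\bf\Gamma}$ and $\bM$. For any other $k$ we have $Rk\not\equiv\pm k$.

We shall use kernels $K^0$ that are invariant under simultaneous translations and under $(x,y)\mapsto(-x,-y)$. We turn them into kernel families by setting
\[
K(x,y)=\tfrac12\big[K^0(x,y)+K^0(Rx,Ry)\big].
\]
This does not change the integral of the density against $W\in\V$. It also preserves linear independence. Indeed, $K^0(x,y+v)$ will be an exponential polynomial in $v\in\Z^2$ with frequencies $\pm k$, while the rotated term has frequencies $\pm Rk$. As in Section \ref{sec:pf}, we fix the band indices of the multiple eigenvalue, so that $h$ is scalar on the set under study.

\emph{The points $(\pi,0)$ and $(0,\pi)$.} Choose $\Phi^0$ real, with each entry even or odd. At this fixed $k$, the row $\Phi$ inherits these properties. Take $f=h_{11}-h_{22}$ and $K^0=\Phi_1(x)\Phi_1(y)-\Phi_2(x)\Phi_2(y)$. By \eqref{hdot} and Proposition \ref{prop:crit}, the potentials with a multiple eigenvalue at $k$ have codimension at least one. They thus form a thin set.

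\emph{Points with $k\not\equiv-k$.} Here $k\in\R^2$ is the parameter $s$. The antiunitary involution $\psi(x)\mapsto\overline{\psi(-x)}$ preserves each $L^2_k$ and commutes with $H_V$. Choose $\Phi^0$ fixed by it. Then so is $\Phi$, and $h$ and $A$ are real. For real symmetric $c$, put
\[
K^0_c(x,y)=\re\big[\Phi(y;k)\,c\,\Phi(x;k)^*\big].
\]
Suppose that $K^0_{c_0}+\D_{k_1}K^0_{c_1}+\D_{k_2}K^0_{c_2}=0$. Replace $y$ by $y+v$. The coefficient of $v_le^{ik\cdot v}$ gives $c_l=0$ for $l=1,2$. The coefficient of $e^{ik\cdot v}$ then gives $c_0=0$. This supplies hypothesis (c) in both cases below.

If the multiplicity is at least three, take the functions $\tr(ch)$ and the kernels $K^0_c$, with $c$ traceless. This gives codimension at least five.

If the multiplicity is two, write $h=\sum_{j=0}^2h_j\tau_j$ and $J_{jl}=\D_{k_l}h_j$ for $j,l=1,2$. The eigenvalue is a Dirac point unless $\det J=0$. In that case take the three functions $h_1,h_2,f$, where $f=J_{11}$ on the set $J=0$, and $f=\det J$ on the set $\operatorname{rank}J=1$. The kernel attached to $h_j$ is $\frac12K^0_{\tau_j}$. That of $f$ is formed from the kernels $\frac12\D_{k_l}K^0_{\tau_j}$ as in (ii) or (iii) of Section \ref{sec:pf}. The term $[\D_{k_l}h,A]$ drops out for the same reason as there. This gives codimension at least three.

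In both cases the codimension exceeds $p=2$, so Lemma \ref{lem:thin} applies.
\end{proof}

\section{The Lowest Degeneracy of an Arbitrary Admissible Potential}\label{sec:ground}

\begin{thm}\label{thm:ground}
For every admissible $V$, the lowest eigenvalue of $H_V$ in $L^2_{\bM,i}$ is simple in that space.
\end{thm}

\begin{proof}
Let $\mathcal H$ be the space of real odd functions in $L^2_\bM$. Its complexification is $L^2_{\bM,i}\oplus L^2_{\bM,-i}$. The lowest eigenspace of $H_V$ in $\mathcal H$ therefore has dimension $2m$, where $m$ is the multiplicity in question. We show that every nonzero $u$ in this eigenspace has $\nabla u(0)\ne0$. This gives $2m\le2$.

The quotient $\Sigma$ of $\R^2$ by the maps $x\mapsto\pm x+v$, $v\in\Z^2$, is a topological sphere. The quotient map has four branch points. The function $u$ is odd about $(0,0)$ and $(\frac12,\frac12)$, and even about $(\frac12,0)$ and $(0,\frac12)$.

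Near a zero of order $n$, the nodal set of $u$ consists of $2n$ arcs issuing from that zero, and zeros of order $n\ge2$ are isolated \cite{Ch}. So the nodal set projects to a finite graph in $\Sigma$. A zero of order $n$ has degree $2n$ in this graph, or degree $n$ if it is a branch point. Only the images of $(0,0)$ and $(\frac12,\frac12)$ have odd degree.

Suppose that $\nabla u(0)=0$. As $u$ is odd, the origin then has degree at least three. The graph has at most one vertex of degree one, so the component of the origin is not a tree. It contains a Jordan curve. Let $\chi$ be the indicator function of the preimage of one side of this curve.

The function $\chi u$ is a nonzero Lipschitz element of $\mathcal H$, with gradient $\chi\nabla u$. Testing the equation for $u$ against $\chi u$ shows that the two functions have the same Rayleigh quotient. So $\chi u$ is a minimizer, and hence an eigenfunction. It vanishes on an open set, which contradicts unique continuation.
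\end{proof}

\begin{cor}\label{cor:ground}
Let $V$ be admissible, and let $\mu_S(\eps)$ be the lowest $L^2_{\bM,i}$ eigenvalue of $H^\eps$. Then $\mu_S$ is real-analytic on $\R$ and satisfies (H1) and (H2) for every $\eps$. Condition (H3) fails either for all $\eps$ or only on a discrete set. The latter holds if $V_{1,1}\ne\pm V_{0,1}$.
\end{cor}

\begin{proof}
Simple eigenvalues are analytic. By Rellich's theorem, the $L^2_{\bM,\pm1}$ eigenvalues form analytic branches with slopes bounded by $\|V\|_\infty$. On a bounded interval only finitely many of them meet $\mu_S$. Each either equals $\mu_S$ identically or meets it at isolated points. If $V_{1,1}\ne\pm V_{0,1}$, then (H3) holds for small $\eps\ne0$ by \cite[Theorem 5.3]{KMOW}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
There is a reflection invariant admissible potential $V_*$, with period lattice exactly $\Z^2$ and with Fourier coefficients $V_{1,1}=0\ne V_{0,1}$, such that the following hold.
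\begin{enumerate}
\item No $L^2_\bM$ eigenvalue of $-\Delta+V_*$ satisfies (H1)--(H3).
\item For every admissible $V$ near $V_*$, there is $\eps\in(\frac12,2)$ with $\Def(\eps V)\ge1$.
\end{enumerate}
\end{thm}

By Corollary \ref{cor:ground}, $-\Delta+\eps V_*$ has a doublet for all $\eps$ outside a discrete set. By part 1, all its doublets are lost simultaneously at $\eps=1$. Part 2 shows that the bound in Theorem \ref{thm:main} is optimal for both groups $G$.

\begin{proof}
We take $V_*(x)=q(x_1)+q(x_2)$, where $q=\sum_{j\ne0}q_je^{2\pi ijx}$ is real, even and small. For $n\ge1$, the operator $-d^2/dx^2+q$ has two eigenvalues $\nu_n^+$ and $\nu_n^-$ near $n^2\pi^2$, with an even and an odd eigenfunction respectively. These eigenfunctions are periodic for even $n$ and antiperiodic for odd $n$. Second-order perturbation theory gives, for each fixed $n$,
\begin{equation}\label{hill}
\nu_n^\pm=n^2\pi^2\pm q_n-\frac1{4\pi^2}\sum_{j\ne0,-n}\frac{q_j(q_j\pm q_{n+j})}{j(n+j)}+O(\|q\|_{L^2}^3).
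\end{equation}

We use two known facts. The map $q\mapsto(\nu_n^+-\nu_n^-)_{n\ge1}$ is a real-analytic isomorphism from the even mean-zero functions in $L^2(\R/\Z;\R)$ onto $\ell^2$ \cite{GT}. A real $L^2$ potential with finitely many open gaps is smooth; see \cite{Po}.

Let $q$ be the potential with
\[
\nu_5^+-\nu_5^-=2s,\qquad\nu_4^+-\nu_4^-=2t,\qquad \nu_n^+=\nu_n^-\quad(n\ne4,5),
\]
where $r=\sqrt{s^2+t^2}$ is small. Then $q=2s\cos10\pi x+2t\cos8\pi x+O(r^2)$ in $L^2$.

By \eqref{hill}, the modes $\pm m$ contribute $q_m^2/(2\pi^2(n^2-m^2))$ to $\frac12(\nu_n^++\nu_n^-)$ if $m\ne n$. They contribute $-q_n^2/(8\pi^2n^2)$ if $m=n$. Since $5^2+5^2=1^2+7^2$, we obtain
\begin{align*}
\pi^2\big(\nu_5^++\nu_5^--\nu_1^+-\nu_7^+\big)
&=\Big(-\frac1{100}+\frac1{48}-\frac1{48}\Big)s^2+\Big(\frac19+\frac1{30}-\frac1{66}\Big)t^2+O(r^3)\\
&=-\frac{s^2}{100}+\frac{64\,t^2}{495}+O(r^3).
\end{align*}
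For small $r$, this changes sign on the quarter circle $s,t\ge0$ of radius $r$. So we can choose $s,t>0$, both comparable to $r$, with
\begin{equation}\label{coincide}
\nu_5^++\nu_5^-=\nu_1^++\nu_7^+ .
\end{equation}

The first gap is closed, so \eqref{hill} with $n=1$ gives
\[
q_1=\frac{st}{40\pi^2}+O(r^3)\ne0 .
\]
Thus $V_*$ has the stated Fourier coefficients and period lattice. For the potential $\eps q$ with $\frac12\le\eps\le2$, the same formula gives
\begin{equation}\label{gap1}
\nu_1^+(\eps q)-\nu_1^-(\eps q)=(\eps-\eps^2)\frac{st}{20\pi^2}+O(r^3).
\end{equation}

\emph{Part 1.} Products of antiperiodic eigenfunctions form an eigenbasis of $L^2_\bM$. The space $L^2_{\bM,i}\oplus L^2_{\bM,-i}$ consists of the odd functions. Its eigenvalues are therefore $\nu_m^++\nu_n^-$, with $m$ and $n$ odd. Now
\[
\nu_m^++\nu_n^-=
\begin{cases}
\nu_m^++\nu_n^+&\text{if }n\ne5,\\
\nu_m^-+\nu_n^-&\text{if }m\ne5,\\
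\nu_1^++\nu_7^+&\text{if }m=n=5,\text{ by \eqref{coincide}}.
\end{cases}
\]
In each case the eigenvalue also has an even eigenfunction. This lies in $L^2_{\bM,1}\oplus L^2_{\bM,-1}$, so (H3) fails.

\emph{Part 2.} Let $\delta(V)$ be the lowest $L^2_{\bM,1}$ eigenvalue of $H_V$ minus its lowest $L^2_{\bM,i}$ eigenvalue. This is continuous in $V$. For $V=\eps V_*$ and $r$ small, these two eigenvalues are $2\nu_1^+(\eps q)$ and $\nu_1^+(\eps q)+\nu_1^-(\eps q)$. By \eqref{gap1},
\[
\delta(\tfrac12V_*)>0>\delta(2V_*).
\]
Both inequalities persist for $V$ near $V_*$, so $\delta(\eps V)=0$ for some $\eps\in(\frac12,2)$. The corresponding eigenspace is reducible, and hence has positive defect.
\end{proof}

\end{document}
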